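\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\depth}{\operatorname{depth}}
\renewcommand{\Pr}{\mathbb P}

\title{Connectivity of unlabelled random graphs from bridge-addable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every bridge-addable class, at least one seventh of the unlabelled graphs on $n$ vertices are connected. This proves a conjecture of McDiarmid.

We also determine, up to a constant factor, the largest possible probability of having $k$ components: it is the reciprocal of the number of unlabelled trees on $k$ vertices. It follows that if edges carry a weight $\lambda$, then a uniform lower bound on the probability of being connected exists exactly when $\lambda$ exceeds Otter's constant $0.3383\ldots$.
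\end{abstract}

\section{Introduction}

We settle McDiarmid's conjecture on the connectivity of unlabelled random graphs, and describe the components of these graphs when they are not connected.

A class $\cA$ of finite graphs, closed under isomorphism, is \emph{bridge-addable} if $G+uv\in\cA$ whenever $G\in\cA$ and $u,v$ lie in different components of $G$. Forests, graphs embeddable in a given surface, triangle-free graphs and perfect graphs are examples. McDiarmid, Steger and Welsh \cite{MSW} proved that a uniformly random \emph{labelled} $n$-vertex graph from any such class is connected with probability at least $1/e$. The constant was improved asymptotically by Balister, Bollob\'as and Gerke \cite{BBG}. The asymptotically optimal value $e^{-1/2}$ was reached by Addario-Berry, McDiarmid and Reed \cite{AMR} and by Kang and Panagiotou \cite{KP} for classes also closed under deleting bridges, and by Chapuy and Perarnau \cite{CP} in general.

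All these proofs count the ways of adding a bridge. Without labels this count can collapse, since a very symmetric graph has few essentially different places for a new edge. McDiarmid \cite{McD} conjectured that an absolute positive lower bound holds for unlabelled graphs nevertheless, and proved a bound of order $1/n$. We know of no later improvement for general classes. The gap between the two settings is also noted by McDiarmid and Saller \cite[Section~10]{MS}, for surfaces whose genus depends on $n$.

In the following statements, $\cA$ is any bridge-addable class containing a graph on $n$ vertices, and $R_n$ is chosen uniformly from the isomorphism classes of such graphs in $\cA$.

\begin{theorem}[see also Theorem~\ref{thm:conn}]\label{intro:conn}
The graph $R_n$ is connected with probability at least $1/7$.
\end{theorem}

The constant cannot be raised above $11/37$, because $11$ of the $37$ unlabelled forests on seven vertices are trees. We have not determined its optimal value.

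\medskip
For labelled graphs, the number of components is stochastically at most one plus a Poisson variable of mean one \cite{MSW}. For unlabelled graphs the tail is heavier, and we find its exact order. Let $t_k$ and $r_k$ be the numbers of unlabelled trees and of unlabelled rooted trees on $k$ vertices. Otter \cite{Otter} proved that
\begin{equation}\label{otter}
t_k\sim \alpha\, k^{-5/2}\rho^{-k}\quad\text{and}\quad r_k\sim\beta\, k^{-3/2}\rho^{-k},\qquad\text{where }\rho=0.3383\ldots
\end{equation}
and $\alpha,\beta$ are positive constants.

\begin{theorem}[see also Theorem~\ref{thm:tail}]\label{intro:tail}
There is an absolute constant $C$ such that, for every $k\ge1$, the graph $R_n$ has exactly $k$ components with probability at most $C/t_k$.
\end{theorem}

This is best possible for every $k$, up to the value of $C$. Indeed, by Theorem~\ref{intro:conn} there are at most $7t_k$ forests on $k$ vertices, and one of them has $k$ components. In Section~\ref{sec:weights} we deduce a sharp threshold for graphs with weighted edges.

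The second largest component of $R_n$ may have many vertices, as the class generated by two disjoint cycles of equal length shows. It is small, however, if we measure it by bridges.

\begin{theorem}\label{intro:second}
For every $d\ge1$, the probability that two different components of $R_n$ each contain a path with at least $d$ bridges is at most $4/d$.
\end{theorem}

\medskip
Our method has a parallel in the work of Georgakopoulos and Wagner \cite{GW} on local limits of subcritical classes. They cut a large graph into a chain of two-ended links, which forms a fringe subgraph, and a remainder. This count works without labels because the junctions of the chain lie on the way from the root to the bulk of the graph. They are therefore determined by the graph, and symmetries cannot move them. We assemble spare components into a fringe subgraph, and attach it where the junction can be found again. In our setting there need not be a bulk, and its role is taken by a longest path in the tree of bridges. The general plan of adding bridges and counting preimages is standard \cite{MSW,McD}. Apart from \eqref{otter} and elementary facts about trees, the paper is self-contained.

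\section{Bridge Forests}\label{sec:forests}

The \emph{pieces} of a graph $G$ are the components left when all its bridges are deleted. Contracting each piece to a \emph{node} yields the \emph{bridge forest} $\Phi(G)$, whose edges are the bridges of $G$. Adding an edge between two components of $G$ leaves the pieces unchanged and adds one edge to $\Phi(G)$.

From now on, $\cA$ and $n$ are fixed. For a class $\cF$ of forests, let $a(\cF)$ be the number of unlabelled $n$-vertex graphs in $\cA$ whose bridge forest lies in $\cF$. Let $a_k$ be the number of unlabelled $n$-vertex graphs in $\cA$ with exactly $k$ components.

\begin{definition}
A \emph{rule} on a class $\cF$ of forests takes a forest $F\in\cF$, adds a set $S$ of edges so that $F'=F+S$ is again a forest, and names a node $v$, the \emph{hub}. A rule may involve choices. Every triple $(F',S,v)$ that it can produce is an \emph{outcome}, and $(S,v)$ is then a \emph{mark} on $F'$. We require the set of outcomes to be closed under isomorphism.
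\end{definition}

\begin{lemma}\label{lem:count}
Let $\cF,\cF'$ be classes of forests, and consider a rule on $\cF$ that only produces forests in $\cF'$. Suppose that every $F\in\cF$ has at least $M$ pairwise non-isomorphic outcomes, and that no forest has more than $N$ marks. Then
$$a(\cF)\le\frac NM\,a(\cF').$$
\end{lemma}

\begin{proof}
Consider the triples $(G',S,v)$ such that $G'\in\cA$ has $n$ vertices and $(\Phi(G'),S,v)$ is an outcome. Up to isomorphism there are at most $Na(\cF')$ of them.

Let $G$ be a graph counted by $a(\cF)$, and let $(F',S,v)$ be an outcome for $\Phi(G)$. Realise each edge of $S$ by an arbitrary edge between the two pieces that it joins, and add these edges to $G$ one at a time. Since $F'$ is a forest, each of them joins two different components. So we obtain a graph $G'\in\cA$ with $\Phi(G')=F'$. In this way $G$ gives at least $M$ non-isomorphic triples. Non-isomorphic graphs $G$ give non-isomorphic triples, because $G=G'-S$.
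\end{proof}

\begin{remark}
The number $N$ must bound the actual marks on $F'$, not just their orbits under the automorphisms of $F'$. This is what allows us to ignore the symmetries of the pieces.
\end{remark}

\section{Connectivity}\label{sec:conn}

\subsection{Tree Details}

The \emph{order} $|T|$ of a tree is its number of nodes. A tree of diameter $D$ has radius $\lceil D/2\rceil$, and a \emph{centre} is a node whose eccentricity equals the radius. A \emph{fringe subtree} of $T$ is a component of $T-e$ for some edge $e$. A \emph{branch} at a node $v$ is a component of $T-v$, and its \emph{height} is the largest distance from $v$ to one of its nodes. We will use three facts.

\begin{enumerate}[(T1)]
\item In a tree of diameter $D$, a node on a longest path at distance $i\le D/2$ from one end has eccentricity $D-i$.
\item If $c$ is a centre of a tree of radius $r$ and $u$ is a neighbour of $c$, then some node on the same side of the edge $cu$ as $c$ has distance at least $r-1$ from $c$.
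\item Distinct fringe subtrees of $T$ that have the same order, at most $|T|/2$, are disjoint.
\end{enumerate}

The first is standard. If (T2) failed, then $u$ would have eccentricity at most $r-1$. For (T3), note that any two fringe subtrees are nested, are disjoint, or together cover $T$.

\subsection{The Lower Bound}

Theorem~\ref{intro:conn} is equivalent to the following inequality.

\begin{theorem}\label{thm:conn}
We have $\sum_{k\ge2}a_k\le 6a_1$.
\end{theorem}

Let $F$ be a forest with components $K_1,\dots,K_k$, where $k\ge2$, listed so that their diameters satisfy $D_1\ge\dots\ge D_k$. Put
$$h_i=1+\lceil D_i/2\rceil.$$
This is the height of the branch that $K_i$ forms when one of its centres is joined to an outside node. Call $F$ \emph{ordinary} if $k=2$ or $h_3<D_1$, and \emph{exceptional} otherwise.

\medskip\noindent\textbf{Rule A}, for ordinary forests. Let the hub $v$ be an end of a longest path of $K_1$, and join $v$ to a centre of each of $K_2,\dots,K_k$.
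\medskip

Let $T$ be the resulting tree. It contains a path of length $D_1+h_2$ with exactly one end in $K_1$, and no such path is longer. A path inside one $K_i$ has length at most $D_1$. A path between two of $K_2,\dots,K_k$ has length at most $h_2+h_3<D_1+h_2$. Therefore
\begin{equation}\label{oneend}
\begin{minipage}[c]{0.85\textwidth}
$T$ has diameter $D_1+h_2$, and every longest path of $T$ has exactly one end in $K_1$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:six}
A tree $T$ has at most six marks from Rule~A.
\end{lemma}

\begin{proof}
Fix a longest path $P$ of $T$, with ends $x,y$ and length $\Delta$. By \eqref{oneend} it suffices to show that at most three marks have $y\in K_1$. Root $T$ at $y$, and consider such a mark $(S,v)$.

The hub lies on $P$ and differs from $x$. The part of $P$ from $y$ to $v$ has length at most $D_1$, and the rest has length at most $h_2$. Hence
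\begin{equation}\label{depth}
\depth(v)=D_1=\Delta-h_2.
\end{equation}
The node $v$ is a leaf of $K_1$ other than $y$, or else $K_1=\{v\}$. So $S$ consists of all edges from $v$ to its children, and the hub determines the mark. Moreover:
\begin{enumerate}[(i)]
\item no node outside the subtree rooted at $v$ is deeper than $v$, since such a node lies in $K_1$, within distance $D_1$ of $y$;
\item every child of $v$ is a centre of the subtree rooted at that child.
\end{enumerate}

Now let $v$ be the hub closest to $y$ among these marks, and let $c$ be the next node of $P$. Suppose that $v'\notin\{v,c\}$ is another such hub, and let $u$ be the node after $c$ on $P$. Then $v'$ lies in the subtree rooted at $u$.

By (ii), the subtree rooted at $c$ has centre $c$, and so it has radius $\Delta-\depth(c)$. By (T2) it contains a node of depth at least $\Delta-1$ outside the subtree rooted at $u$. Applying (i) to $v'$ gives $\depth(v')\ge\Delta-1$. Thus $v'$ is the neighbour of $x$ on $P$, and there are at most three hubs.
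\end{proof}

An exceptional forest has $k\ge3$ and $D_1\le h_3\le1+\lceil D_1/2\rceil$, so that $D_1\le3$. For these forests we use a second rule.

\medskip\noindent\textbf{Rule B}, for exceptional forests. Let the hub $v$ be a centre of $K_k$, and join $v$ to a centre of each of $K_1,\dots,K_{k-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Together, Rules A and B form a rule on all disconnected forests, and they produce trees. By Lemma~\ref{lem:count} with $M=1$, it is enough to show that no tree has more than six marks in total. In view of Lemma~\ref{lem:six}, we need only consider a tree $T$ that has a mark from Rule~B. Let $\Delta$ be its diameter.

\begin{enumerate}
\item[Step 1.] We count the marks from Rule~B. Let $t$ be the radius of $K_k$. The branches at $v$ coming from $K_k$ have height at most $t$, and the new branches have height greater than $t$. So the mark is determined by $v$ and $t$.

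The two highest branches at $v$ have heights $h_1$ and $h_2$, and $t<h_2$. Since $h_3\ge D_1$, the possibilities are
$$\begin{array}{c|cccc}
D_1&0&1&2&3\\\hline
(h_1,h_2)&(1,1)&(2,1)\text{ or }(2,2)&(2,2)&(3,3)
\end{array}$$
and in the last case also $h_3=3$. In every case $\Delta=h_1+h_2$ and $v$ is a centre of $T$. For $\Delta=2,3,4,6$ this leaves at most $1,2,2,3$ pairs $(v,t)$ respectively, and no other diameter occurs.

\item[Step 2.] Suppose that $\Delta\le4$. In Rule~A, $h_2\ge3$ would force $D_1\ge3$ and hence $\Delta\ge6$. So $h_2\in\{1,2\}$. By \eqref{depth}, there are at most two marks from Rule~A for each end of a fixed longest path. The total is at most $4+2$.

\item[Step 3.] Suppose that $\Delta=6$ and that the centre of $T$ has at least three branches of height $3$. Then $T$ has three nodes any two of which are the ends of a longest path. This is incompatible with \eqref{oneend}, so there is no mark from Rule~A. The total is at most $3$.

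\item[Step 4.] Finally, suppose that $\Delta=6$ and that the centre has exactly two branches of height $3$. Any mark from Rule~B has $h_1=h_2=h_3=3$, so it has $k=3$ and $t=2$. Hence there is only one such mark, and the centre has a branch of height $2$.

In Rule~A, $h_2\ge4$ would force $D_1\ge5$ and hence $\Delta\ge9$. So in the notation of Lemma~\ref{lem:six}, the hub has depth $3$, $4$ or $5$. The branch of height $2$ at the centre avoids $P$ and contains a node of depth $5$. By property (i), this excludes a hub of depth $4$. The total is at most $4+1$.\qedhere
\end{enumerate}
\end{proof}

\section{Disconnected Graphs}\label{sec:disc}

\subsection{The Number of Components}

We prove Theorem~\ref{intro:tail} in a form that compares with the connected graphs only.

\begin{theorem}\label{thm:tail}
There is an absolute constant $C$ such that $a_k\le Ca_1/t_k$ for every $k\ge1$.
\end{theorem}

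To obtain many outcomes from one forest, we assemble components of equal order into a fringe subtree. Fix $s,m\ge1$.

\medskip\noindent\textbf{Rule C$(s,m)$}, for forests with a component $H$ of maximum order and at least $m$ further components of order $s$. Let the hub $v$ be an end of a longest path of $H$. Join $m$ of these further components into a tree $R$ by $m-1$ new edges, and join a node of $R$ to $v$.
\medskip

Write $\Cat_m=\frac1{m+1}\binom{2m}m$ for the number of binary trees with $m$ nodes, in which each node has an optional left child and an optional right child.

\begin{lemma}\label{lem:glue}
A forest has at most $m+1$ marks from Rule~C$(s,m)$. A forest to which the rule applies has at least $r_m$ non-isomorphic outcomes if $s=1$, and at least $\Cat_m$ if $s\ge2$.
\end{lemma}

\begin{proof}
The new component $T$ is the unique component of maximum order in the resulting forest, and $R$ is a fringe subtree of $T$ of order $ms$.

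The subtree $R$ determines the mark. The hub $v$ is the only node outside $R$ with a neighbour in $R$. If we root $T$ at $v$, then an edge of $R$ is new exactly when the number of nodes below it is divisible by $s$.

It remains to count the possible subtrees $R$. Since $v$ is an end of a longest path of $H$, the diameter of $T$ exceeds that of $H$. So every longest path of $T$ has an end in $R$. If $ms\le|T|/2$, then the possible subtrees $R$ are disjoint by (T3), and there are at most two of them. Otherwise their complements are disjoint by (T3). Each complement has order $|T|-ms=|H|\ge s$, so their number is at most $1+ms/|H|\le m+1$.

If $s=1$, then $R$ can be any rooted tree on $m$ nodes, and its isomorphism type can be read off from the outcome.

If $s\ge2$, turn each of the $m$ components into a two-ended link by choosing two distinct nodes in it, a source and a sink. Place the links on the nodes of any binary tree. Join the source of each left child to the source of its parent, and the source of each right child to the sink of its parent. Join the source of the root link to $v$. The outcome determines the binary tree: deleting $S$ recovers the links, the source of a link is its node closest to $v$, and a child is a left child exactly when it is attached at the source.
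\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Call a component of a forest \emph{trivial} if it is a single node. Let $a(j,m)$ be the number of unlabelled $n$-vertex graphs in $\cA$ whose bridge forest has $j$ non-trivial and $m$ trivial components. We will show that each non-trivial component costs a factor of $1/3$, which is less than $\rho$. The constants $C_1,C_2,C_3$ below are absolute.

\begin{enumerate}
\item[Step 1.] Let $j\ge2$. Choose a component $K_1$ of maximum diameter and another non-trivial component $K$, and apply Rule~A to the forest $K_1\cup K$. The new component is the unique one of maximum diameter, so by Lemma~\ref{lem:six} no forest has more than six marks. Lemma~\ref{lem:count} gives
\begin{equation}\label{crude}
a(j,m)\le6\,a(j-1,m).
\end{equation}
If the non-trivial components have at least $37$ different orders, then we can choose $K$ with $36$ different orders. These choices give non-isomorphic outcomes. So such forests contribute at most $\frac16a(j-1,m)$ to $a(j,m)$.

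\item[Step 2.] Since $\Cat_q^{1/q}\to4$, we can fix $q\ge2$ such that
$$\frac{36(q+1)}{\Cat_q}\le\frac12\cdot3^{-q}.$$
Let $j\ge j_0:=36(q+2)$, and consider a forest whose $j$ non-trivial components have at most $36$ different orders. Some order $s\ge2$ occurs at least $q+2$ times. Apply Rule~C$(s,q)$ for such an $s$.

At least one component of order $s$ is left untouched. So $s$ is one of the at most $36$ orders of the non-trivial components of the resulting forest other than the largest. By Lemma~\ref{lem:glue}, this forest has at most $36(q+1)$ marks over all values of $s$. By Lemmas~\ref{lem:count} and~\ref{lem:glue}, the forests under consideration contribute at most $\frac12 3^{-q}a(j-q,m)$ to $a(j,m)$.

\item[Step 3.] Fix $m$ and put $b_j=3^ja(j,m)$. The first two steps give
$$b_j\le\tfrac12b_{j-1}+\tfrac12b_{j-q}\qquad(j\ge j_0).$$
By induction, no $b_j$ with $j\ge1$ exceeds the maximum of $b_1,\dots,b_{j_0-1}$. Together with \eqref{crude}, this yields
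\begin{equation}\label{third}
a(j,m)\le C_1\,3^{-j}a(1,m)\qquad(j\ge1).
\end{equation}

\item[Step 4.] Rule~C$(1,m)$ turns any forest with $m+1$ components, at most one of them non-trivial, into a tree. Lemmas~\ref{lem:count} and~\ref{lem:glue} and the estimate \eqref{otter} therefore give
\begin{equation}\label{singles}
a(1,m)+a(0,m+1)\le\frac{m+1}{r_m}\,a_1\le C_2(m+1)^{5/2}\rho^m a_1
\end{equation}
for $m\ge1$. For $m=0$ the left-hand side equals $a_1$, so the final bound holds in that case too, if we take $C_2\ge1$.

\item[Step 5.] Combining \eqref{third} and \eqref{singles}, we obtain
$$a_k=\sum_{j=0}^ka(j,k-j)\le C_3\,k^{5/2}\rho^k a_1\sum_{j\ge0}(3\rho)^{-j}.$$
The series converges because $3\rho>1$, and $k^{5/2}\rho^k=O(1/t_k)$ by \eqref{otter}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Second Component}

A component with a long path of bridges can be attached at many different places without hiding the junction.

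\begin{proof}[Proof of Theorem~\ref{intro:second}]
The event in question is that the bridge forest has two components of diameter at least $d$. Given such a forest, let $H$ be a component of maximum diameter $D$, with a longest path $v_0v_1\dots v_D$. Let $K$ be another component of diameter at least $d$, with radius $r$ and a centre $c$. Our rule chooses $i\in\{0,\dots,r-1\}$, adds the edge $v_ic$, and takes $v_i$ as the hub.

We have $i\le D/2$, so by (T1) the hub has eccentricity $D-i$ in $H$. Thus we obtain $r\ge d/2$ non-isomorphic outcomes.

The new component $T$ has diameter $\Delta=D-i+1+r\ge D+2$. It is therefore the unique component of maximum diameter, and each of its longest paths has one end in $H$ and the other in $K$. Fix a longest path, and root $T$ at the end lying in $H$. Then $c$ has depth $\Delta-r$, and all nodes of $H$ have depth at most $D\le\Delta-2$. So the nodes of depth at least $\Delta-1$ are exactly the nodes of $K$ at distance at least $r-1$ from $c$. By (T2), their last common ancestor is $c$, and the hub is the parent of $c$.

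Hence the mark is determined once we know which end of the fixed path lies in $H$, and no forest has more than two marks. Lemma~\ref{lem:count}, with $\cF'$ the class of all forests, gives the bound $2/(d/2)=4/d$.
\end{proof}

\section{Generalisation to weighted graphs}\label{sec:weights}

For $\lambda>0$, let $R_n^\lambda$ be a random unlabelled $n$-vertex graph from $\cA$, where a graph with $e$ edges has probability proportional to $\lambda^e$. In the labelled version of this model, McDiarmid \cite{McDw} showed that the probability of being connected is at least $e^{-1/\lambda}$, for every $\lambda>0$. Without labels there is a threshold.

\begin{theorem}\label{thm:weights}
If $\lambda>\rho$, then there is $\delta(\lambda)>0$ such that
$$\Pr(R_n^\lambda\text{ is connected})\ge\delta(\lambda)$$
for every bridge-addable class and every $n$ for which $R_n^\lambda$ is defined. If $\lambda\le\rho$, then there is no such constant.
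\end{theorem}

\begin{proof}
A graph with $n$ vertices, $k$ components and cycle rank $g$ has $n-k+g$ edges. Adding a bridge does not change the cycle rank, so the graphs in $\cA$ of cycle rank $g$ form a bridge-addable class. Apply Theorem~\ref{thm:tail} to each of these classes and sum over $g$. This shows that the total weight of all $n$-vertex graphs in $\cA$ is at most
$$C\sum_{k\ge1}\frac{\lambda^{1-k}}{t_k}$$
times the weight of the connected ones. By \eqref{otter}, the series converges for $\lambda>\rho$.

For $\lambda\le\rho$, let $\cA$ be the class of forests. The edgeless graph has weight $1$, while the trees have total weight $t_n\lambda^{n-1}$, which tends to $0$ by \eqref{otter}.
\end{proof}

We close with the optimal constants, which our arguments do not reach.

\begin{question}
Does Theorem~\ref{intro:conn} hold with $11/37$ in place of $1/7$?
\end{question}

\begin{question}
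Does Theorem~\ref{thm:tail} hold with $C=1$?
\end{question}

For the second question, forests with $n=k$ would give equality. Finally, the class generated by two disjoint paths of length $d$ contains only $O(d^2)$ unlabelled graphs, so the best bound in Theorem~\ref{intro:second} has order between $d^{-2}$ and $d^{-1}$.

\end{document}
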